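# General completeness for hybrid algebras: arbitrary operations, all atoms, and global premises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie and Robinson proved that every axiomatic extension of the normal hybrid logic $\mathbf H$ is complete for its hybrid algebras. With the rules Name and Paste, it is complete for its permeated hybrid algebras. We go beyond this in three ways, all in the language without satisfaction operators.

1. We remove every assumption on the modal operations, including monotonicity.
2. We characterize the normal hybrid logics that are complete for atomic algebras, with nominals ranging over all atoms.
3. We axiomatize global consequence over hybrid, atomic and permeated algebras, for arbitrary operations and axioms.

We also show that no finite set of sound rule schemes, even with freshness conditions, can achieve (2) or (3), or replace Paste.

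## 1. Previous results

Conradie and Robinson [CR, Theorems 3.1 and 3.7] work with one normal diamond. For every set $\Sigma$ of axioms they prove:

- $\mathbf H\oplus\Sigma$ is complete for the hybrid algebras validating $\Sigma$.
- $\mathbf H^+\oplus\Sigma$, which also has Name and Paste, is complete for the permeated ones.

Their Theorems 3.14 and 3.19 are the analogues with the satisfaction operators $@_i$. The proofs use canonical extensions and the adjoint of $\Box$. Ten Cate [tC] had proved the dual results for two-sorted general frames, including strong local completeness. The link between nominal rules and atomic, completely additive algebras is also treated in [HL, §8.2].

More is known when $@$ is available. Ten Cate and Litak [tCL] showed that Name alone gives completeness of pure extensions for topological and monotone neighbourhood semantics. (A formula is *pure* if it has no propositional variables.) Schröder and Pattinson [SP] proved local and global completeness of pure extensions for many coalgebraic logics with $@$, including non-monotone ones.

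On the negative side, Blackburn and ten Cate [BtC] showed that finitely many rules without side conditions cannot give completeness of all pure extensions in the language with $@$. Chen and Roşu [ChR] showed that, for the hybrid language with $\forall$, no calculus whose rules respect their localization is globally complete.

Without $@$, a formula cannot refer to a named point that is unreachable from the current point. To our knowledge, no general completeness theorem was known in this language for non-normal operations, for atomic algebras, or for global consequence. Theorems A–C supply these, and Theorem D gives lower bounds. The main construction is the one for Theorem B.

## 2. The new results

Fix a countable set $\tau$ of finitary connectives. The set $\mathrm{Fm}$ of formulas is built with the Boolean connectives and $\tau$ from countably infinite sets $\mathrm{PROP}$ of variables and $\mathrm{NOM}$ of nominals. *Substitutions* replace variables by formulas and nominals by nominals. A *context* $\alpha(\cdot)$ is a formula with any number of occurrences of a placeholder.

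A *$\tau$-algebra* is a Boolean algebra with an **arbitrary** operation for each connective in $\tau$. A *hybrid algebra* $(A,X)$ is a $\tau$-algebra $A$ with a nonempty set $X$ of atoms. An *assignment* is a homomorphism $v:\mathrm{Fm}\to A$ with $v(\mathrm{NOM})\subseteq X$. A formula is *valid* if every assignment sends it to $1$.

- $(A,X)$ is *atomic* if every nonzero element is above a member of $X$. Equivalently, $A$ is atomic and $X$ is the set of all its atoms.
- Let $P\subseteq\tau$ be a set of unary connectives. $(A,X)$ is *$P$-permeated* if it is atomic and, whenever $f\in P$, $x\in X$ and $x\le f(a)$, some $y\in X$ satisfies $y\le a$ and $x\le f(y)$.

So $\varnothing$-permeated means atomic. The permeated algebras of [CR] are the case $P=\tau=\{\Diamond\}$ with $\Diamond$ normal.

A *$\Sigma$-theory* is a set of formulas that contains all propositional tautologies and all substitution instances of $\Sigma$, and is closed under modus ponens and *replacement*: from $\varphi\leftrightarrow\psi$ infer $\alpha(\varphi)\leftrightarrow\alpha(\psi)$.

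### Arbitrary operations

Let $\mathbf H_\tau\oplus\Sigma$ be the least $\Sigma$-theory that contains all formulas
$$\alpha(\bot)\wedge\alpha(i)\to\alpha(i\wedge\varphi)\qquad(i\in\mathrm{NOM})\tag{Atom}$$
and is closed under substitution and NameLite (from $\neg i$ infer $\bot$). We call such sets *hybrid logics*.

**Theorem A.** *For all $\tau$ and $\Sigma$, a formula belongs to $\mathbf H_\tau\oplus\Sigma$ if and only if it is valid in every hybrid algebra validating $\Sigma$.*

### All atoms

Suppose $\Diamond\in\tau$. Write $\Box=\neg\Diamond\neg$, $\Diamond^{\le n}\varphi=\bigvee_{m\le n}\Diamond^m\varphi$ and $\Box^{\le n}\varphi=\bigwedge_{m\le n}\Box^m\varphi$. A hybrid logic $L$ is *normal* if it contains the normality axioms $\neg\Diamond\bot$ and $\Diamond(p\vee q)\leftrightarrow\Diamond p\vee\Diamond q$ and, for each other $f\in\tau$, the formula
$$\textstyle\bigwedge_r\Box^{\le1}(p_r\leftrightarrow q_r)\to(f(\bar p)\leftrightarrow f(\bar q)).$$
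This covers any finite family of normal polyadic operators: define $\Diamond p$ as the disjunction of all $f(\top,\dots,p,\dots,\top)$.

If $L$ is normal, induction on $\alpha$ gives an $m$ with
$$\Box^{\le m}(\varphi\leftrightarrow\psi)\to(\alpha(\varphi)\leftrightarrow\alpha(\psi))\in L.\tag{1}$$
The same formula is provable in $\mathbf H$. The Nom axioms of $\mathbf H$ also give $\Box^{\le m}((i\wedge\varphi)\leftrightarrow\bot)\vee\Box^{\le m}((i\wedge\varphi)\leftrightarrow i)$, so $\mathbf H$ proves (Atom). Hence Theorem A contains [CR, Theorem 3.1].

In the following rules, $n\ge0$, $I$ is a finite set of nominals, and $j\notin I$ is a nominal not occurring in $\theta$ or $\psi$.
$$\frac{\theta\to\Diamond^{\le n}(j\wedge\neg\psi)}{\theta\to\Box^{\le n}\neg\psi}\tag{R1}$$
$$\frac{j\wedge\psi\to\Diamond^{\le n}\big(\bigvee I\wedge\Diamond^{\le n}j\big)\qquad\theta\to\bigwedge_{i\in I}\Diamond^{\le n}\big(i\wedge\Box^{\le n}(j\to\neg\psi)\big)}{\theta\to\Box^{\le n}\neg\psi}\tag{R2}$$
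They are restricted forms of the covering rule of Gargov and Goranko [GG]. Name is the case $I=\varnothing$, $n=0$, $\theta=\top$ of (R2).

**Theorem B.** *A normal hybrid logic is the logic of a class of atomic algebras if and only if it is closed under (R1) and (R2). Thus the least extension of a normal hybrid logic $L$ closed under these rules is sound and complete for the atomic algebras validating $L$.*

### Global premises

Let $\mathcal K$ be either the class of all hybrid algebras or the class of $P$-permeated ones. Write $\Gamma\models_{\mathcal K,\Sigma}\varphi$ if, in every member of $\mathcal K$ validating $\Sigma$, every assignment sending all of $\Gamma$ to $1$ sends $\varphi$ to $1$.

These classes are first-order definable with a predicate for $X$. By compactness we may and do take $\Gamma$ finite. Adding a predicate for an ultrafilter shows in the same way that Theorems A–C also give strong local completeness.

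A *splitting* is a pair of formulas of one of these forms:

- (a) $i\to\psi$ and $i\to\neg\psi$;
- (b) $\neg\psi$ and $j\to\psi$;
- (c) $i\to\neg f(\psi)$ and $(i\to f(j))\wedge(j\to\psi)$, where $f\in P$.

For the class of all hybrid algebras only (a) is allowed.

A *case tree* for $\varphi$ is a finite binary tree in which the two edges leaving each inner node are labelled by the two halves of a splitting. The *witness* $j$ in (b) or (c) must differ from $i$. It must not occur in $\Gamma$, $\varphi$, $\psi$ or an earlier label on its branch. An *$E$-guard* is a finite conjunction of formulas $\alpha(e)\leftrightarrow\alpha(\top)$ with $e\in E$.

> **(Split)** Take a case tree for $\varphi$. For each branch, with label set $E$, take one premise $\delta\to\varphi$ or $\delta\to\neg k$, where $\delta$ is an $E$-guard and $k$ is a nominal. Infer $\varphi$.

This is a tableau-style proof by cases written as one Hilbert inference. For example, with $\Diamond$ normal, it derives $k\to p$ from $i\to\Diamond(k\wedge p)$, since the case $k\to\neg p$ yields $\neg i$.

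**Theorem C.** *For all $\tau,\Sigma,\mathcal K$, we have $\Gamma\models_{\mathcal K,\Sigma}\varphi$ if and only if $\varphi$ lies in the least $\Sigma$-theory containing $\Gamma$ and closed under (Split).*

### Lower bounds

Let $\tau=\{\Diamond\}$. A *rule scheme* has finitely many premises, a conclusion, and a set $Z$ of variables and nominals not occurring in the conclusion. In a derivation from $\Gamma$ it may be applied under any substitution $\sigma$ that maps $Z$ injectively to fresh symbols of the same sorts. Here *fresh* means occurring neither in $\Gamma$ nor in the image of any other symbol of the scheme.

The scheme is *sound* if, in every Kripke model, the conclusion is globally true whenever the premises are globally true under all revaluations of $Z$. Modus ponens, necessitation, NameLite, Name, and each Paste, (R1) and (R2) rule are sound schemes.

A *sound calculus* has all Kripke-valid formulas as axioms, substitution for symbols not in $\Gamma$, and any set of sound schemes.

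**Theorem D.** *Consider algebras in which $\Diamond$ is normal.*

1. *For every $m$ there is a finite $\Gamma$ with the following property. No assignment in a hybrid algebra sends all of $\Gamma$ to $1$, yet $\bot$ is not derivable from $\Gamma$ in any sound calculus whose schemes each have at most $m$ nominals outside $Z$.*
2. *For every $d$ there are pure formulas $\xi,\varphi$ with the following property. Every atomic algebra validating $\xi$ validates $\varphi$, yet $\varphi$ is not derivable from the axiom $\xi$ in any sound calculus in whose schemes the nominals of $Z$ occur only at modal depth at most $d$.*

By (1), neither $\mathbf H$ nor $\mathbf H^+$ is globally complete, and rules of unbounded size are unavoidable in Theorem C. By (2), Name alone does not suffice in Theorem B. Moreover, no finite set of sound schemes can replace (R1) and (R2), or the Paste rules in [CR, Theorem 3.7].

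## 3. Proof of Theorem A

Given a $\Sigma$-theory $T$, *consistent* means propositionally consistent with $T$. An *MCS* is a maximal consistent set. For an MCS $u$ put
$$\varphi\sim_u\psi\iff\big(\alpha(\varphi)\leftrightarrow\alpha(\psi)\big)\in u\text{ for every context }\alpha.$$
This is the Leibniz congruence [BP]. The second part of the next lemma is a Boolean form of Baker's method of expressing disjunctions by identities [Ba].

**Lemma 1.** *The relation $\sim_u$ is a congruence, and the quotient $B_u$ is a $\tau$-algebra. The quotient map $h_u$ satisfies $T\subseteq h_u^{-1}(1)\subseteq u$.*

*If $a,b,c$ are formulas and $u$ contains $\alpha(a)\wedge\alpha(b)\to\alpha(c)$ for all $\alpha$, then $h_u(c)\in\{h_u(a),h_u(b)\}$.*

*Proof.* The relation is an equivalence. It respects each argument of each connective because contexts compose. By replacement, $\varphi\leftrightarrow\psi\in T$ implies $\varphi\sim_u\psi$. So the Boolean identities hold in $B_u$, and $T$ is sent to $1$. The trivial context gives $h_u^{-1}(1)\subseteq u$.

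Suppose a context $\beta$ witnesses $c\not\sim_u a$ and a context $\gamma$ witnesses $c\not\sim_u b$. Put
$$\alpha(\cdot)=(\beta(\cdot)\leftrightarrow\beta(a))\vee(\gamma(\cdot)\leftrightarrow\gamma(b)).$$
Then $\alpha(a)$ and $\alpha(b)$ are tautologies but $\alpha(c)\notin u$, contrary to the hypothesis. ∎

In particular, if $T$ contains (Atom), each $h_u(i)$ is $0$ or an atom. We remove zero values by the product construction of [CR].

**Lemma 2.** *Let $h:\mathrm{Fm}\to B$ be a surjective homomorphism onto a $\tau$-algebra, sending all substitution instances of $\Sigma$ to $1$. Put $Y=h(\mathrm{NOM})$.*

1. *Every homomorphism $v:\mathrm{Fm}\to B$ with $v(\mathrm{NOM})\subseteq Y$ sends $\Sigma$ to $1$.*
2. *Suppose $Y^+=Y\setminus\{0\}$ is a nonempty set of atoms. Then some hybrid algebra validates $\Sigma$ and refutes every $\varphi$ with $h(\varphi)\ne1$. It can be taken atomic if every nonzero element of $B$ is above a member of $Y^+$.*

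*Proof.* (1) By surjectivity, $v=h\circ\sigma$ for a substitution $\sigma$.

(2) If $0\notin Y$, take $(B,Y)$. Otherwise take $B\times B$ with $X=(Y^+\times\{0\})\cup(\{0\}\times Y^+)$. Both coordinates of any assignment satisfy (1), so $\Sigma$ is valid.

Fix $y\in Y^+$. Send each variable $p$ to $(h(p),0)$. Send a nominal $i$ to $(h(i),0)$ if $h(i)\neq0$, and to $(0,y)$ otherwise. The first coordinate of this assignment is $h$, so it refutes the required formulas. The claim about atomicity is immediate in both cases. ∎

**Proof of Theorem A.** (Atom) is valid because $v(i\wedge\varphi)\in\{0,v(i)\}$, and the rules preserve validity.

Conversely, let $\varphi\notin L=\mathbf H_\tau\oplus\Sigma$, and choose an MCS $u$ containing $\neg\varphi$. Then $h_u(\varphi)\ne1$. If some $h_u(i)$ is nonzero, apply Lemma 2(2).

Otherwise fix a nominal $i$. By NameLite, $\neg i\notin L$, so some MCS $w$ contains $i$. Then $h_w(i)\ne0$, and Lemma 2(2) gives a hybrid algebra $(C,X)$ validating $\Sigma$. The hybrid algebra $(B_u\times C,\{0\}\times X)$ validates $\Sigma$ by Lemma 2(1). It refutes $\varphi$ under $(h_u,v)$, for any assignment $v$ in $(C,X)$. ∎

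## 4. Proof of Theorem B

### Soundness

Suppose the premises of (R1) or (R2) are valid in an atomic algebra with normal $\Diamond$, and let $v$ be an assignment. If $v(\psi)=0$, the conclusion has value $1$. Otherwise change $v(j)$ to an atom below $v(\psi)$. This does not affect $\theta$, $\psi$ or $I$. It suffices to show $v(\theta)=0$.

For (R1) this follows from $v(j\wedge\neg\psi)=0$.

For (R2), the first premise gives an $i\in I$ with $v(i\wedge\Diamond^{\le n}j)\ne0$. Since $v(i)$ is an atom, $v(i)\le v(\Diamond^{\le n}(j\wedge\psi))$. The conjunct for $i$ in the second premise is therefore $0$, so $v(\theta)=0$.

### Two extension lemmas

Let $L$ be normal and closed under (R1) and (R2). The usual Henkin construction names reachable points, which may be impossible without Paste. When it is impossible, we add a named copy of the point that no earlier nominal can reach. We then repeat the construction from each copy.

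For $N\subseteq\mathrm{NOM}$, an *$N$-formula* has all its nominals in $N$. An *$N$-MCS* is a maximal $L$-consistent set of $N$-formulas. Such a set $u$ *sees* $\chi$ if $\Diamond^n\chi\in u$ for some $n\ge0$. We use three facts.

**(F1)** An MCS $u$ of the full language sees $\chi$ if and only if $h_u(\chi)\ne0$. Indeed, $h_u(\chi)=0$ implies $h_u(\Diamond^n\chi)=0$ for all $n$. Conversely, if $u$ does not see $\chi$, then $\chi\sim_u\bot$ by (1).

**(F2)** No MCS sees both $i\wedge\chi$ and $i\wedge\neg\chi$. This follows from (F1), since $h_u(i)$ is $0$ or an atom.

**(F3)** If an $N$-MCS $u$ sees $\chi$, there is an $N$-MCS $v\ni\chi$ such that $u$ sees everything $v$ sees. Indeed, the $N$-formulas not seen by $u$ are closed under finite disjunction and provable strengthening. So $\chi$ is consistent with all their negations, and any $N$-MCS containing $\chi$ and these negations works.

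Let $N\ne\mathrm{NOM}$. An $N$-formula $\psi$ is *blocked* in an $N$-MCS $u$ if for every $n$ there is $\theta\in u$ such that
$$\theta\to\Box^{\le n}(j\to\neg\psi)\in L\quad\text{for all nominals }j.$$
Blocked formulas stay blocked when $u$ is extended. By substitution, it suffices to check the condition for one $j\notin N$. So if $\psi$ is not blocked and $j\notin N$, some $(N\cup\{j\})$-MCS extending $u$ sees $j\wedge\psi$.

**Lemma 3 (saturation).** *Let $u$ be an $N$-MCS and $\rho$ an $N$-formula. Let $K$ be an infinite set of nominals disjoint from $N$, with $N\cup K\neq\mathrm{NOM}$. There are a set $N'$ with $N\subseteq N'\subseteq N\cup K$ and an $N'$-MCS $u'\supseteq u$ such that:*

- **(S1)** *for every $N'$-formula $\chi$ and every $n$, either $\chi\wedge\Diamond^n\rho$ is blocked in $u'$, or $u'$ sees $i\wedge\chi$ for some $i\in N'$;*
- **(S2)** *for every $k\in N'\setminus N$, the set $u'$ sees $k\wedge\Diamond^n\rho$ for some $n$.*

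*Proof.* List all pairs $(\chi,n)$ with $\chi$ an $(N\cup K)$-formula, each infinitely often. Suppose that at a given stage $\chi$ is in the current language and $\chi\wedge\Diamond^n\rho$ is not blocked. Then add an unused $k\in K$ to the language, and extend the current set to a maximal consistent one that sees $k\wedge\chi\wedge\Diamond^n\rho$. At other stages do nothing. Take the union. ∎

**Lemma 4 (named copies).** *Suppose an $N$-MCS $u$ sees a blocked formula $\psi$, and $j\notin N$. There is an $(N\cup\{j\})$-MCS $w$ containing $j\wedge\psi$ such that:*

- **(C1)** *every $N$-formula seen by $w$ is seen by $u$;*
- **(C2)** *$w$ sees no formula $i\wedge\Diamond^nj$ with $i\in N$.*

*Proof.* Take $v\ni\psi$ as in (F3). It suffices to show that
$$v\cup\{j\}\cup\{\neg\Diamond^m(i\wedge\Diamond^nj):i\in N,\ m,n\ge0\}$$
is consistent. If not, there are $\chi\in v$, a finite $I\subseteq N$ and $n$ with
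$$j\wedge\chi\to\Diamond^{\le n}\big(\textstyle\bigvee I\wedge\Diamond^{\le n}j\big)\in L.\tag{2}$$
We may assume that $\chi$ implies $\psi$. If $u$ does not see some $i\in I$, neither does $v$, so we may conjoin $\Box^{\le n}\neg i$ to $\chi$ and delete $i$ from $I$. Thus we may assume that $u$ sees every $i\in I$. It also sees $\chi$.

Increase $n$, which preserves (2), until $u$ contains $\Diamond^{\le n}\chi$ and every $\Diamond^{\le n}i$ with $i\in I$. Since $\psi$ is blocked, some $\theta\in u$ provably implies $\Box^{\le2n}(j\to\neg\chi)$ and all these $\Diamond^{\le n}i$. Therefore
$$\theta\to\textstyle\bigwedge_{i\in I}\Diamond^{\le n}\big(i\wedge\Box^{\le n}(j\to\neg\chi)\big)\in L.$$
Together with (2), rule (R2) gives $\theta\to\Box^{\le n}\neg\chi\in L$. This contradicts $\Diamond^{\le n}\chi\in u$. ∎

### The tree

Let $\varphi\notin L$. Choose a nominal $o$ not in $\varphi$, and let $N$ consist of $o$ and the nominals of $\varphi$. For each finite sequence $t$ of elements of $\mathrm{Fm}\times\mathbb N$, reserve an infinite set $K_t$ of nominals. Take these sets disjoint from each other and from $N$.

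We build a tree of such sequences. Each node $t$ carries a set $N_t$, an $N_t$-MCS $u_t$ and a formula $\rho_t$.

*The root $\varepsilon$.* Choose an $N$-MCS containing $\neg\varphi$, and if possible one that does not see $o$. Saturate it by Lemma 3, using $K_\varepsilon$ and $\rho_\varepsilon=\top$. This gives $N_\varepsilon$ and $u_\varepsilon$.

*Children.* For each blocked formula $\psi$ seen by $u_s$ and each $l\in\mathbb N$, give $s$ a child $t=s^\frown(\psi,l)$. Pick $j_t\in K_t$ and apply Lemma 4 to $u_s,\psi,j_t$. Saturate the result using $K_t\setminus\{j_t\}$ and $\rho_t=j_t$. This gives $N_t$ and $u_t$. Properties (C1) and (C2) concern only $(N_s\cup\{j_t\})$-formulas, so they hold for $u_t$.

**Claim 1.** *If the tree has more than one node, no $u_t$ sees $o$.*

Suppose $u_\varepsilon$ sees $o$. By the choice at the root, $\neg\varphi\to\Diamond^{\le m}o\in L$ for some $m$. By substitution, $\neg\varphi\to\Diamond^{\le m}j\in L$ for a nominal $j\notin N_\varepsilon$.

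Since the root has a child, $u_\varepsilon$ sees a blocked formula $\psi$. Choose $n\ge m$ with $\Diamond^{\le n}\psi\in u_\varepsilon$, and $\theta\in u_\varepsilon$ with $\theta\to\Box^{\le n}(j\to\neg\psi)\in L$. Then
$$\theta\wedge\neg\varphi\to\Diamond^{\le n}(j\wedge\neg\psi)\in L.$$
By (R1), $\Box^{\le n}\neg\psi\in u_\varepsilon$, a contradiction. So $u_\varepsilon$ does not see $o$. The claim follows by induction from (C1).

Let $\chi^t$ be the result of replacing each nominal outside $N_t$ in $\chi$ by $o$. Put
$$u_t^*=\{\chi:\chi^t\in u_t\}.$$
As $L$ is closed under substitution, this is an MCS of the full language extending $u_t$. If the tree has more than one node, then by Claim 1 $u_t^*$ sees neither $o$ nor any nominal outside $N_t$.

**Claim 2.** *Let $t$ be a child of $s$. If $u_t^*$ sees $\chi$ but sees no formula $\chi\wedge\Diamond^nj_t$, then $u_s^*$ sees $\chi$.*

By (F3), choose an MCS $w\ni\chi$ such that $u_t^*$ sees everything $w$ sees. Then $w$ does not see $j_t$.

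Let $k\in N_t\setminus N_s$. For some $n$, the set $u_t^*$ sees $k\wedge\Diamond^nj_t$; this is trivial for $k=j_t$ and is (S2) otherwise. By (F2), $u_t^*$ does not see $k\wedge\neg\Diamond^nj_t$, so neither does $w$. Nor does $w$ see $k\wedge\Diamond^nj_t$. Hence $w$ does not see $k$.

Thus $w$ sees neither $o$ nor any nominal outside $N_s$. By (F1), $h_w$ sends all these nominals to $0$, so $h_w(\chi^s)=h_w(\chi)\ne0$. Therefore $w$, and hence $u_t$, sees the $N_s$-formula $\chi^s$. By (C1) so does $u_s$, which proves the claim.

### The algebra

Let $h=(h_{u_t^*})_t:\mathrm{Fm}\to\prod_tB_{u_t^*}$, and let $B$ be its image. Then $h$ sends $L$ to $1$, and $h(\varphi)\ne1$. By (F1), $h(\chi)\ne0$ exactly when some $u_t^*$ sees $\chi$.

**Claim 3.** *Each $h(i)$ is $0$ or an atom of $B$.*

For a one-node tree this is Lemma 1. Otherwise assume $h(i)\ne0$. Then $i$ belongs to some $N_t$. Let $r$ be the unique node at which $i$ is introduced.

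Suppose $u_t^*$ sees $i\wedge\chi$. Then $i\in N_t$, so $t$ is $r$ or a descendant of $r$. If $t\ne r$, then $i\in N_s$ for the parent $s$ of $t$. By (C2) and Claim 2, $u_s^*$ sees $i\wedge\chi$. Repeating this, we find that $u_r^*$ sees $i\wedge\chi$.

The same applies to $i\wedge\neg\chi$. By (F2) at $r$, the elements $h(i\wedge\chi)$ and $h(i\wedge\neg\chi)$ cannot both be nonzero. So $h(i)$ is an atom.

**Claim 4.** *If $h(\chi)\ne0$, then $h(i\wedge\chi)\ne0$ for some nominal $i$.*

Take a node $t$ of least height such that $u_t^*$ sees $\chi$. For some $n$ it sees $\chi\wedge\Diamond^n\rho_t$. This is trivial at the root and follows from Claim 2 elsewhere. So $u_t$ sees $\psi=\chi^t\wedge\Diamond^n\rho_t$.

If $u_t$ sees $i\wedge\chi^t$ for some $i\in N_t$, we are done. Otherwise $\psi$ is blocked, by (S1). Among the infinitely many children $t'=t^\frown(\psi,l)$, choose one for which $K_{t'}$ contains no nominal of $\chi$. Then $\chi^{t'}=\chi^t$, so $j_{t'}\wedge\chi\in u_{t'}^*$. This proves the claim.

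By Claims 3 and 4, every nonzero element of the nontrivial algebra $B$ is above an atom $h(i)$. Lemma 2(2), with $\Sigma=L$, gives an atomic algebra that validates $L$ and refutes $\varphi$. ∎

## 5. Proof of Theorem C

**Soundness.** The consequences of $\Gamma$ form a $\Sigma$-theory. Suppose they include the premises of an instance of (Split). Suppose also that an assignment $v$, in a member of $\mathcal K$ validating $\Sigma$, sends $\Gamma$ to $1$ and has $v(\varphi)\ne1$.

Descend the case tree. At a splitting (a), one label has value $1$ because $v(i)$ is an atom. At (b) or (c), either the first label has value $1$, or we can give the second label value $1$ by changing $v(j)$. This uses atomicity or permeation, respectively. The change does not affect $\Gamma$, $\varphi$ or the earlier labels.

At the leaf, all guards for the branch have value $1$. Its premise gives $v(\varphi)=1$ or $v(k)=0$, a contradiction.

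**Completeness.** We use a Henkin construction. Let $T$ be the theory in the statement, and suppose $\varphi\notin T$.

Say that a finite set $E$ *closes* if there is a case tree for $\varphi$, with witnesses not occurring in $E$, such that each branch, with label set $E'$, has a premise in $T$ whose guard is an $(E\cup E')$-guard. The empty set does not close.

Let $e_0,e_1$ be a splitting whose witness, if any, is fresh. If both $E\cup\{e_0\}$ and $E\cup\{e_1\}$ close, then joining the two trees shows that $E$ closes. We can therefore build a chain $\varnothing=E_0\subseteq E_1\subseteq\cdots$ of finite sets that do not close. We arrange that its union $E_\infty$ contains one half of a splitting of each allowed kind, for every choice of $i,\psi,f$.

Let $\chi$ be $\varphi$ or a formula $\neg k$. Then $\neg\chi$ is consistent with the set of all $E_\infty$-guards, since otherwise the one-node tree would close some $E_n$. Extend these formulas to an MCS $u_\chi$. By Lemma 1 and the definition of guards, $h_{u_\chi}$ sends $T\cup E_\infty$ to $1$, and $h_{u_\chi}(\chi)\neq1$.

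Let $h=(h_{u_\chi})_\chi$, with image $B$, and put $X=h(\mathrm{NOM})$. Every $h(k)$ is nonzero, so the splittings (a) make it an atom. When allowed, the splittings (b) and (c) make $(B,X)$ $P$-permeated. By Lemma 2(1), $(B,X)$ validates $\Sigma$. Finally, $h$ is an assignment sending $\Gamma$ to $1$, and $h(\varphi)\neq1$. ∎

**Corollary 5.** *Let $\tau=\{\Diamond\}$ and let $\Sigma$ be a set of pure formulas.*

1. *The least normal hybrid logic containing $\mathbf{S4}\cup\Sigma$ and closed under (R1) and (R2) is the logic of the topological spaces validating $\Sigma$.*
2. *With the normality axioms and $P=\{\Diamond\}$, Theorem C axiomatizes global consequence over the Kripke models whose frames validate $\Sigma$.*

*Proof.* Powerset algebras of spaces are atomic, and those of Kripke frames are permeated. This gives soundness.

For completeness, take a countermodel $(A,X)$ from Theorem B or C. The map $a\mapsto\hat a=\{x\in X:x\le a\}$ is a Boolean embedding.

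In (1), give $X$ the topology with base $\{\widehat{\Box b}:b\in A\}$. Since $\Box b\le a$ if and only if $\Box b\le\Box a$, the interior of $\hat a$ is $\widehat{\Box a}$.

In (2), put $xRy$ if $x\le\Diamond y$. Permeation and monotonicity give $\widehat{\Diamond a}=R^{-1}[\hat a]$.

In both cases the embedding preserves $\Diamond$ and maps $X$ onto the singletons. So it preserves the countermodel and the validity of pure formulas. ∎

Part (1) is an $@$-free counterpart of the theorem of [tCL].

## 6. Proof of Theorem D

Both parts use the following observation. Suppose a sound scheme is applied under $\sigma$, and the resulting conclusion fails somewhere under a valuation $V$ on a Kripke frame. Assume $V(\sigma i)$ is a singleton for each nominal $i\notin Z$ of the scheme. Then:

> $(*)$ Some premise of the application fails somewhere after $V$ is changed on $\sigma(Z)$ only, with the nominals in $\sigma(Z)$ receiving singletons.

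To see this, apply soundness to the valuation that gives each symbol $x\notin Z$ of the scheme the truth set of $\sigma x$. By freshness, revaluing $\sigma(Z)$ does not change these truth sets.

**Part 1.** We use the fact that an odd cycle is not 2-colourable, although it becomes so when an edge is removed. Choose an odd $n\ge m+3$. Let $\Gamma$ consist of the following formulas, for $r\in\mathbb Z_n$:
$$i_r\to\big(\Diamond(k_r\wedge p)\wedge\Diamond(k_{r+1}\wedge\neg p)\big)\vee\big(\Diamond(k_r\wedge\neg p)\wedge\Diamond(k_{r+1}\wedge p)\big).$$
An assignment $v$ sending $\Gamma$ to $1$ would put exactly one of $v(k_r),v(k_{r+1})$ below $v(p)$, for every $r$. This is impossible.

For $s\in\mathbb Z_n$, let $F_s$ be the frame with points $b_r$ for all $r$, points $a_r$ for $r\ne s$, and arrows from $a_r$ to $b_r$ and $b_{r+1}$. A *pseudomodel* is a valuation on some $F_s$ such that:

- $k_r$ names $b_r$, and $i_r$ names $a_r$ for $r\neq s$, while $i_s$ is empty;
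- $p$ holds at exactly one of $b_r,b_{r+1}$, for each $r\ne s$;
- every other nominal holds at no more than one point.

Let $T$ be the set of formulas true everywhere in all pseudomodels. Then $\Gamma\subseteq T$ and $\bot\notin T$, and $T$ is closed under substitution for symbols outside $\Gamma$. It contains all Kripke-valid formulas, because empty nominals can be placed at a new isolated point. It remains to prove closure under the schemes.

Let the conclusion of an application fail at a point $w$ of a pseudomodel. Let $J$ be the set of images of the scheme's nominals outside $Z$, so $|J|\le m$. Choose $s$ with $i_s\notin J$ and $w\ne a_s$.

The set $U$ consisting of $w$ and its successors is a proper generated subframe of $F_s$. Copy the valuation on $U$ and extend it to a pseudomodel on $F_s$. To do so, let $p$ alternate along the path $b_{s+1},\dots,b_s$. Place each nominal outside $\Gamma$ that is false throughout $U$ at a point outside $U$.

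The conclusion still fails at $w$, and all nominals in $J$ are now singletons. By $(*)$, a premise fails after a change on $\sigma(Z)$. These symbols do not occur in $\Gamma$, so the result is a pseudomodel. That premise is therefore not in $T$.

**Part 2.** Put $n=d+2$ and
$$\xi=\Diamond^n\top\to\Diamond^{\le n}(j\wedge\Diamond\top),\qquad\varphi=\neg\Diamond^n\Box\bot.$$
Consider an atomic algebra validating $\xi$. If $\Box0=0$, it validates $\varphi$. Otherwise, assigning $j$ an atom below $\Box0$ gives $\Diamond^n1=0$, and again it validates $\varphi$.

Let $F$ be the chain $x_0\to x_1\to\dots\to x_n$, and let $F'$ be $F$ without its first arrow. Call a valuation on $F$ *allowed* if no nominal names $x_n$. Let $L$ consist of the formulas that are valid on $F'$ and true throughout $F$ under all allowed valuations.

The set $L$ contains the Kripke-valid formulas and is closed under substitution. In these two frames $\Diamond^n\top$ holds only at $x_0$ in $F$, so $\xi\in L$. Also $\varphi\notin L$. It remains to prove closure under the schemes.

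Suppose the conclusion of an application is not in $L$. If it fails on $F'$, so does a premise, by $(*)$. Otherwise it fails on $F$ under an allowed valuation. Then some premise $\pi$ fails at a point $w$ of $F$ after a change on $\sigma(Z)$.

If $w\ne x_0$, then $\pi$ fails on $F'$ too. If $w=x_0$, move every nominal naming $x_n$ to $x_{n-1}$. These nominals lie in $\sigma(Z)$, so they occur in $\pi$ only at depth at most $d<n-1$. Hence $\pi$ still fails at $x_0$, now under an allowed valuation. In either case $\pi\notin L$. ∎

## 7. The language with @

The two remaining theorems of [CR] also extend to arbitrary operations and global premises. We include this for completeness. It adapts the named-model argument of [SP] to arbitrary axioms, and we claim no new method here.

Interpret $@_i\varphi$ as $1$ if $v(i)\le v(\varphi)$, and as $0$ otherwise.

**Proposition 6.** *The global consequences of $\Gamma$ over the hybrid algebras validating $\Sigma$ form the least $\Sigma$-theory containing $\Gamma$ and all formulas*
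$$\alpha(\bot)\wedge\alpha(\top)\to\alpha(@_i\psi),\qquad i\to(\psi\leftrightarrow@_i\psi),\qquad@_ii,\qquad\neg@_i\bot.$$
*For $P$-permeated algebras, close also under the rules*
$$\frac{@_j\psi}{\psi}\qquad\text{and}\qquad\frac{@_if(j)\wedge@_j\psi\to\chi}{@_if(\psi)\to\chi}\quad(f\in P),$$
*where $j\ne i$ does not occur in $\Gamma,\psi,\chi$.*

*Proof.* The axioms are valid, and the rules are sound by reassigning $j$, as in Section 5.

Let $T$ be the theory in question. Apply Lemma 1, treating each $@_i$ as a connective. For every MCS $u$, the first axiom gives $h_u(@_i\psi)\in\{0,1\}$. The last two give $h_u(i)\ne0$. The second then shows that $h_u(i)$ is an atom and that $@_i$ has its intended meaning.

So $h_u$ is an assignment in a hybrid algebra, which validates $\Sigma$ as in Lemma 2(1). A formula lies in $T$ exactly when every $h_u$ sends it to $1$. This proves the first assertion.

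For the second, let $\varphi\notin T$ and let $o$ be fresh. The formula $o\wedge\neg\varphi$ is consistent, since otherwise $@_o\varphi\in T$ and so $\varphi\in T$. Strengthen it in countably many steps, each with a fresh $j$:

- For each $i,\psi$ and $f\in P$, conjoin $@_if(\psi)\to@_if(j)\wedge@_j\psi$. This preserves consistency by the second rule.
- For each $\psi$, conjoin $@_j\psi$ if this preserves consistency.

Let $u$ be an MCS containing all the resulting formulas.

Suppose $@_j\psi$ could not be conjoined to the current formula $\theta$. Then $\theta\to\neg@_j\psi\in T$, so every $h_w$ sends $@_j(@_o\theta\to\neg\psi)$ to $1$. By the first rule, $@_o\theta\to\neg\psi\in T$. Since $0\ne h_u(\theta)\le h_u(o)$, we have $h_u(@_o\theta)=1$, and so $h_u(\psi)=0$.

Hence $(B_u,h_u(\mathrm{NOM}))$ is atomic. Steps of the first kind make it $P$-permeated, and $h_u(\varphi)\ne1$. ∎
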